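\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{{\mathbb F}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\PG}{\mathrm{PG}}

\title{Small $m$-ovoids of the parabolic quadric $Q(4,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By a theorem of Ball, Govaerts and Storme (2006), the ovoids of the parabolic quadric $Q(4,p)$, $p$ prime, are elliptic quadrics. Several families of $m$-ovoids are known with $m$ close to $p/2$, whereas the existence problem for small $m\geq 2$ has remained open.
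In this paper, we prove that an $m$-ovoid of $Q(4,p)$ with $m\geq2$ satisfies $m>\frac14p^{2/3}$.
As a consequence, each value $m\geq 2$ occurs for only finitely many primes.
Also, we show that $Q(4,p)$ has no $2$-ovoids when $p\geq 11$.
\end{abstract}

\section{Introduction}

A set $\cO$ of points of a finite generalized quadrangle is said to be an \emph{$m$-ovoid} if every line contains exactly $m$ points of $\cO$.
This notion was introduced by Thas \cite{Thas}, and it includes both the ovoids, for which $m=1$, and the hemisystems of Segre \cite{Segre}.
The $m$-ovoids of quadrangles and polar spaces have been widely studied, also because of their relations with strongly regular graphs and two-weight codes; see \cite{BDS,BKLP,BLP}.
The basic problem is to decide which values of $m$ occur in a given quadrangle.

For the elliptic quadric $Q^-(5,q)$ the only non-trivial possibility is $m=\frac{q+1}{2}$ \cite{Segre,Thas}, and it occurs for every odd $q$ \cite{CP}.
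For the parabolic quadric $Q(4,q)$ with $q$ even, all values of $m$ occur \cite{CCEM}.
Much less is known about $Q(4,q)$ with $q$ odd.
Its elliptic hyperplane sections are ovoids, but any two of them meet, so they cannot be joined to form larger examples.
There are $\frac{q+1}{2}$-ovoids, for instance the sections of a hemisystem, and $\frac{q-1}{2}$-ovoids have been constructed in \cite{FMX,FT}. Further examples for small $q$, among which are $2$-ovoids of $Q(4,5)$, can be found in \cite{BDS,BLP}.
In the opposite direction, Ball \cite{Ball} proved that an ovoid meets every hyperplane in $1$ point modulo the characteristic, and Ball, Govaerts and Storme \cite{BGS} deduced that over prime fields every ovoid is an elliptic quadric.
The lower bounds on $m$ which are known for other polar spaces \cite{BKLP} give no information here, since ovoids do exist.
As far as we know, no value of $m$, not even $m=2$, has been excluded in $Q(4,q)$ for infinitely many $q$.

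In this paper we solve the existence problem for small $m$ over prime fields.
We prove that $Q(4,p)$ has no $m$-ovoids with $2\leq m\leq\frac14p^{2/3}$ (Theorem \ref{th:main}).
We also obtain the bound $p<m(m+8)$ for $m\geq 2$, which is stronger when $m$ is small (Theorem \ref{th:sqrt}), and we exclude $2$-ovoids for all primes $p\geq11$ (Theorem \ref{th:two}).

To this aim, we embed $Q(4,p)$ in $Q^-(5,p)$, and we regard the intersection numbers of $\cO$ with the elliptic hyperplanes as a function on the larger quadric.
Ball's congruence shows that, after a normalization, this function $g$ takes integer values, so that $g(g-1)\geq0$. An inequality of this kind is also at the basis of \cite{BGS}.
We combine it with the vanishing of a Krein parameter of $Q^-(5,p)$, see \cite{CGS}, and with the weighted ovoids of Bamberg, Devillers and Schillewaert \cite{BDS}.
This shows that a small $m$-ovoid contains most of an elliptic quadric. We then subtract elliptic quadrics one at a time, and prove that the errors made along the way must disappear at the last step.

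The paper is structured in this way.
Section \ref{sec:pre} collects the facts we need on weighted ovoids of $Q(4,p)$ (Section \ref{sec:weighted}) and on the collinearity graph of $Q^-(5,p)$ (Section \ref{sec:elliptic}).
In Section \ref{sec:ext} we extend a weighted ovoid to $Q^-(5,p)$ and estimate the values of the extension.
Section \ref{sec:first} deals with $2$-ovoids and with the bound $p<m(m+8)$.
Section \ref{sec:main} contains the proof of the main bound.
Finally, Section \ref{sec:open} describes the cases which are left open.

\section{Preliminaries}\label{sec:pre}

Throughout the paper $p$ is an odd prime. The characteristic function of a set $S$ is denoted by $\chi_S$, and for a function $w$ we write $w(S)=\sum_{x\in S}w(x)$. Products of functions are taken pointwise. For the standard properties of the classical generalized quadrangles we refer to \cite{PT}.

\subsection{Weighted ovoids of $Q(4,p)$}\label{sec:weighted}

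Let $\cP=Q(4,p)$. It has $(p+1)(p^2+1)$ points and as many lines, and each point is on $p+1$ lines.
A hyperplane meets $\cP$ in a cone, in a hyperbolic quadric, or in an elliptic quadric. In the last case we speak of an \emph{elliptic section}; it has $p^2+1$ points and meets every line of $\cP$ once.
Two distinct elliptic sections meet in a plane section of either of them, that is, in $1$ or $p+1$ points.

\begin{definition}
\rm
A \emph{weighted $k$-ovoid} of $\cP$ is a function $w\colon\cP\to\Z$ such that $w(\ell)=k$ for every line $\ell$ of $\cP$. The \emph{excess} of $w$ is
\[ \eps(w)=\sum_{x\in\cP}w(x)(w(x)-1). \]
\end{definition}

Negative weights are allowed. The excess is non-negative, and it is zero exactly when $w$ is the characteristic function of a $k$-ovoid. Counting incident point-line pairs gives $w(\cP)=k(p^2+1)$.

Lemma \ref{lemma:modp} is due to Ball \cite{Ball} in the case of ovoids; compare also \cite{BGS,BKLP}. We include a proof, as we need it for weighted ovoids.

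\begin{lemma}\label{lemma:modp}
If $w$ is a weighted $k$-ovoid of $\cP$ and $\cE$ is an elliptic section, then $w(\cE)\equiv k\pmod p$.
\end{lemma}

\begin{proof}
Let $Q$ be a quadratic form on $\F_p^5$ defining $\cP$, with polar form $\beta$. Choose a representative vector for each point of $\cP$, and consider the form of degree $p-1$ over $\F_p$ given by
\[ F(z)=\sum_{x\in\cP}w(x)\,\beta(x,z)^{p-1}. \]
For $z\neq0$ we have $F(z)\equiv k-w(z^\perp\cap\cP)\pmod p$.
If $z$ is singular, then $w(z^\perp\cap\cP)=k(p+1)-p\,w(z)$. If $z^\perp\cap\cP$ is a hyperbolic quadric, then it is the disjoint union of $p+1$ lines and has weight $k(p+1)$. In both cases $F(z)=0$.

Write $\cE=z^\perp\cap\cP$, let $\ell$ be a line of $z^\perp$ external to $\cE$, and let $\pi=\la z,\ell\ra$. Then $\pi\cap\cP$ is a non-degenerate conic, and $z$ is an internal point of it, because its polar line is $\ell$.
The values of $Q$ on the internal and on the external points of a conic lie in different square classes. Hence, for every external point $z'$ of this conic, the section $z'^\perp\cap\cP$ is hyperbolic.
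Thus $F$ vanishes at the $p+1$ points of each tangent line of the conic. As $F$ has degree $p-1$, its restriction to $\pi$ is divisible by the equations of the $p+1$ tangent lines, and so it is zero. In particular, $F(z)=0$.
\end{proof}

\subsection{The collinearity graph of $Q^-(5,p)$}\label{sec:elliptic}

From now on $\cP$ is regarded as a hyperplane section of $\cQ=Q^-(5,p)$. We write $x\sim y$ when $x$ and $y$ are distinct collinear points of $\cQ$.
The quadric $\cQ$ has $(p+1)(p^3+1)$ points. Each of them is collinear with $p(p^2+1)$ other points, and non-collinear with $p^4$ points.

For $y\in\cQ\setminus\cP$, the set
\[ \cE_y=\{x\in\cP\colon x\sim y\} \]
is a hyperplane section of $\cP$ which meets every line of $\cP$ once, so it is an elliptic section.
The reflection of $\cQ$ in the hyperplane of $\cP$ maps $y$ to a point $y'\neq y$ such that $\cE_{y'}=\cE_y$.

Let $\R^{\cQ}$ be endowed with the standard inner product, and let $A$ be the adjacency matrix of $\sim$. The eigenvalues of $A$ are $p(p^2+1)$, which belongs to the constant functions, $p-1$ and $-(p^2+1)$. Denote by $E$ the orthogonal projection onto the last eigenspace, and by $J$ the all-one matrix. The matrix $N=A-(p-1)I$ has eigenvalues $p^3+1$, $0$ and $-p(p+1)$, whence
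\begin{equation}\label{eq:N}
N=\frac{1}{p+1}J-p(p+1)E.
\end{equation}
Note that, if $\varphi\in\R^\cQ$ is non-negative, then $A\varphi\geq 0$, that is,
\begin{equation}\label{eq:pos}
N\varphi+(p-1)\varphi\geq0.
\end{equation}

Lemma \ref{lemma:Krein} expresses the well-known vanishing of a Krein parameter in a generalized quadrangle of order $(s,s^2)$; see \cite{CGS}.

\begin{lemma}\label{lemma:Krein}
If $\varphi$ is in the image of $E$, then $E(\varphi^2)=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:N}, the $(x,y)$-entry of $p(p+1)^2E$ is $p^2$ if $x=y$, is $-p$ if $x\sim y$, and is $1$ otherwise. The sum of the cubes of the entries of a row is therefore
\[ p^6-p^3\cdot p(p^2+1)+p^4=0. \]
Let $e_x$ be the column of $E$ indexed by $x$, so that $\la e_x,e_y\ra=E_{xy}$. The tensor $\sum_x e_x\otimes e_x\otimes e_x$ has squared norm $\sum_{x,y}E_{xy}^3=0$, and hence it is zero. Pairing it with $\varphi\otimes\varphi\otimes\psi$, we get $\la\varphi^2,\psi\ra=0$ for every $\psi$ in the image of $E$.
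\end{proof}

\section{Extension of weighted ovoids to $Q^-(5,p)$}\label{sec:ext}

In this section $w$ is a weighted $k$-ovoid of $\cP$ with $k\geq0$, and $\eps=\eps(w)$. We regard $w$ as an element of $\R^\cQ$ which is zero outside $\cP$. The \emph{extension} of $w$ is the function
\begin{equation}\label{eq:hat}
\widehat w=\frac{k(p+1)-Nw}{p}.
\end{equation}
The map $w\mapsto\widehat w$ is additive.
For $x\in\cP$ we have $(Aw)(x)=(p+1)(k-w(x))$, while $(Aw)(y)=w(\cE_y)$ for $y\notin\cP$. Therefore
\begin{equation}\label{eq:values}
\widehat w(x)=2w(x)\quad(x\in\cP),\qquad\quad \widehat w(y)=\frac{k(p+1)-w(\cE_y)}{p}\quad(y\in\cQ\setminus\cP).
\end{equation}
By Lemma \ref{lemma:modp}, all the values of $\widehat w$ are integers.

\begin{example}\label{ex:elliptic}
Let $\cE$ be an elliptic section, so that $\chi_\cE$ is a weighted $1$-ovoid, and let $y\in\cQ\setminus\cP$. By \eqref{eq:values}, $\widehat{\chi_\cE}(y)=1-p$ if $\cE_y=\cE$, and $\widehat{\chi_\cE}(y)\in\{0,1\}$ otherwise.
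\end{example}

We now determine the action of $N$ on $\widehat w$ and on $\widehat w(\widehat w-1)$, together with two moments.

\begin{theorem}\label{th:identities}
Let $g=\widehat w$ and $f=g(g-1)$. Then
\begin{align}
Ng&=2k(p^2+1)-p(p+1)\,g,\label{eq:Ng}\\
Nf&=2k^2(p+1)+2\eps+p(p+1-4k)\,g,\label{eq:Nf}\\
f(\cQ)&=2k^2(p-1)^2+2kp(p+1)+2(p+1)\eps,\label{eq:m2}\\
\la f,g\ra&=-2k\big[(p+1)(p^2+1)-(5p^2+2p+5)k+2(p+1)k^2\big]\nonumber\\
&\qquad-2(p+1-6k)\eps.\label{eq:m3}
\end{align}
\end{theorem}

\begin{proof}
Substituting \eqref{eq:N} and $w(\cP)=k(p^2+1)$ in \eqref{eq:hat}, we obtain
\[ g=\mu+g_0,\qquad\text{where}\quad \mu=\frac{2k}{p+1}\quad\text{and}\quad g_0=(p+1)Ew. \]
Hence $Ng=\mu(p^3+1)-p(p+1)(g-\mu)$, which is \eqref{eq:Ng}.

Since $E$ is an orthogonal projection, $\la g_0,g_0\ra=(p+1)\la g_0,w\ra$. Also, $g_0=2w-\mu$ on $\cP$ and $\la w,w\ra=\eps+k(p^2+1)$. Thus,
\begin{equation}\label{eq:norm}
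\la g_0,g_0\ra=2k(p+1-k)(p^2+1)+2(p+1)\eps.
\end{equation}
Now write
\[ f=\mu(\mu-1)+(2\mu-1)g_0+g_0^2. \]
As $g_0(\cQ)=0$, we have $f(\cQ)=\mu(\mu-1)(p+1)(p^3+1)+\la g_0,g_0\ra$, and \eqref{eq:m2} follows from \eqref{eq:norm}.

By Lemma \ref{lemma:Krein}, $Ef=(2\mu-1)g_0$. Then \eqref{eq:N} yields
\[ Nf=\frac{f(\cQ)}{p+1}+p(p+1-4k)(g-\mu). \]
By \eqref{eq:m2}, the constant term on the right-hand side equals
\[ \frac{2k^2(p-1)^2+8k^2p}{p+1}+2\eps=2k^2(p+1)+2\eps, \]
and this proves \eqref{eq:Nf}.

Finally, $\la f,g\ra=\mu f(\cQ)+\la Ef,g_0\ra=\mu f(\cQ)+(2\mu-1)\la g_0,g_0\ra$. Together with \eqref{eq:m2} and \eqref{eq:norm}, this gives \eqref{eq:m3}.
\end{proof}

Since $\widehat w$ is integer-valued, Theorem \ref{th:identities} has two consequences. The first one is that, when $k$ and $\eps$ are small, a value of $\widehat w$ is either small or at least about $p$ in absolute value.

\begin{corollary}\label{cor:gap}
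Let $x\in\cQ$.
\begin{itemize}
\item If $\widehat w(x)=a\geq0$, then
\begin{equation}\label{eq:gapplus}
pa\,(p+4k-a)\leq 4k(p^2+1)+2k^2(p+1)+2\eps.
\end{equation}
\item If $\widehat w(x)=-b\leq0$, then
\begin{equation}\label{eq:gapminus}
pb\,(p-4k-b)\leq 2k^2(p+1)+2\eps.
\end{equation}
\end{itemize}
\end{corollary}

\begin{proof}
With the notation of Theorem \ref{th:identities}, the functions $f+2g=g(g+1)$ and $f=g(g-1)$ are non-negative. We apply \eqref{eq:pos} to them at the point $x$. By \eqref{eq:Ng} and \eqref{eq:Nf}, we get respectively
\begin{align*}
p(p+1+4k)\,a&\leq (p-1)a(a+1)+4k(p^2+1)+2k^2(p+1)+2\eps,\\
p(p+1-4k)\,b&\leq (p-1)b(b+1)+2k^2(p+1)+2\eps.
\end{align*}
The claim follows by replacing the factor $p-1$ with $p$.
\end{proof}

The second consequence is that $\widehat w$ has a negative value whose size can be bounded from below.

\begin{corollary}\label{cor:negative}
If $1\leq k\leq p/6$, then there exists $x\in\cQ$ such that
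\[ -\widehat w(x)\geq\frac{p-5k}{k+1+\eps/(kp)}. \]
\end{corollary}

\begin{proof}
Since $5p^2+2p+5\leq5p(p+1)$ and $6k\leq p$, Equations \eqref{eq:m3} and \eqref{eq:m2} imply
\[ \la f,g\ra\leq-2kp(p+1)(p-5k)<0,\qquad f(\cQ)\leq2kp(p+1)\Big(k+1+\frac{\eps}{kp}\Big). \]
As $f\geq0$, we have $\la f,g\ra\geq f(\cQ)\min g$. Hence a point where $g$ is minimal satisfies the claim.
\end{proof}

\section{$2$-ovoids and a first bound}\label{sec:first}

In this section $\cO$ is an $m$-ovoid of $\cP$, and $g=\widehat{\chi_\cO}$. By \eqref{eq:values}, the function $f=g(g-1)$ coincides with $2\chi_\cO$ on $\cP$. Hence
\[ f_0=f-2\chi_\cO \]
is non-negative, vanishes on $\cP$, and equals $f$ outside $\cP$. By \eqref{eq:hat} we have $N\chi_\cO=m(p+1)-pg$, so that \eqref{eq:Nf} reads
\begin{equation}\label{eq:Nf0}
Nf_0=2m(m-1)(p+1)+p(p+3-4m)\,g.
\end{equation}

\begin{lemma}\label{lemma:sets}
Let $2\leq m\leq p$, and let $y\in\cQ$ be such that $g(y)=-b<0$. Then
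\begin{align}
b(b+1)&\leq m(m-1)(p+1),\label{eq:first}\\
p(p+3-4m)\,b&\leq(p-1)b(b+1)+2m(m-1)(p+1).\label{eq:second}
\end{align}
\end{lemma}

\begin{proof}
Since $g\geq0$ on $\cP$, we have $y\notin\cP$ and $f_0(y)=b(b+1)$. Then \eqref{eq:second} follows from \eqref{eq:pos} and \eqref{eq:Nf0}.

By Lemma \ref{lemma:modp}, $|\cE_y\cap\cO|\equiv m\not\equiv1\pmod p$, while $|\cE_y|=p^2+1$. Thus there exists $x\in\cE_y\setminus\cO$. As $g(x)=f_0(x)=0$, Equation \eqref{eq:Nf0} gives
\[ \sum_{z\sim x}f_0(z)=2m(m-1)(p+1). \]
The point $y$ and its reflection $y'$ are both collinear with $x$, and $f_0(y')=f_0(y)$ by \eqref{eq:values}. This proves \eqref{eq:first}.
\end{proof}

\begin{remark}\label{rk:BGS}
For $m=1$, the same argument recovers the classification in \cite{BGS}. In fact, $f_0(\cQ)=2p(p-1)>0$ by \eqref{eq:m2}, so that $f_0(y)>0$ for some $y\notin\cP$. By \eqref{eq:Nf0}, no point of $\cP\setminus\cO$ is collinear with $y$, whence $\cO=\cE_y$.
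\end{remark}

We first consider $2$-ovoids.

\begin{theorem}\label{th:two}
If $p\geq11$ is a prime, then $Q(4,p)$ has no $2$-ovoids.
\end{theorem}

\begin{proof}
Suppose that $m=2$. By \eqref{eq:m2} and \eqref{eq:m3},
\[ f(\cQ)=12p^2-12p+8,\qquad \la f,g\ra=-4(p^3-9p^2+5p-1). \]
Each of the $2(p^2+1)$ points of $\cO$ contributes $6$ to $\la f,g+1\ra$. Therefore
\[ \la f_0,g+1\ra=\la f,g\ra+f(\cQ)-12(p^2+1)=-4p(p-1)(p-8)<0, \]
and there is a point $y$ with $g(y)=-b$ and $b\geq2$. By Lemma \ref{lemma:sets},
\[ p(p-5)\,b\leq(p-1)b(b+1)+4(p+1)\leq2(p+1)^2. \]
As $p\geq11$, this implies $b\leq4$. For $b\in\{2,3,4\}$, the first of these inequalities yields
\[ p(p-5)\leq(p-1)(b+1)+\frac{4(p+1)}{b}\leq6p-4, \]
a contradiction to $p\geq11$.
\end{proof}

For arbitrary $m$, Lemma \ref{lemma:sets} provides the following bound.

\begin{theorem}\label{th:sqrt}
If $Q(4,p)$ has an $m$-ovoid with $m\geq2$, then $p<m(m+8)$.
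\end{theorem}

\begin{proof}
Suppose that $p\geq m(m+8)$; in particular, $p\geq10m$. By Corollary \ref{cor:negative}, there is a point $y$ with $g(y)=-b$ and
\[ b\geq\frac{p-5m}{m+1}\geq\frac{m(m+3)}{m+1}>2. \]
Since $(m-1)(p+1)\leq mp$, Lemma \ref{lemma:sets} gives
\begin{equation}\label{eq:concave1}
3\leq b<m\sqrt p\qquad\text{and}\qquad b\,(p-4m-b)<2m^2.
\end{equation}
Consider the concave function $\phi(s)=s(p-4m-s)$. We have $\phi(3)\geq3(m^2+4m-3)>2m^2$. Also, $s-m\sqrt s$ is increasing for $s\geq m^2$, whence
\[ p-4m-m\sqrt p\geq m^2+4m-m\sqrt{m^2+8m}=\frac{16m}{m+4+\sqrt{m^2+8m}}>\frac{8m}{m+4}>2. \]
Thus $\phi(m\sqrt p)>2m\sqrt p>2m^2$. It follows that $\phi>2m^2$ on the whole interval $[3,m\sqrt p]$, a contradiction to \eqref{eq:concave1}.
\end{proof}

\section{Subtracting elliptic quadrics: the main bound}\label{sec:main}

When $m$ exceeds $\sqrt p$, Inequality \eqref{eq:first} no longer prevents $\cO$ from containing most of an elliptic section. In this section we subtract such sections from $\chi_\cO$.

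\begin{definition}
\rm
Let $\cO$ be an $m$-ovoid of $\cP$, and let $y_1,\ldots,y_h$ be points of $\cQ\setminus\cP$, not necessarily distinct, with $0\leq h\leq m$. The \emph{remainder} of the sequence $(y_1,\ldots,y_h)$ is the weighted $(m-h)$-ovoid
\[ w=\chi_\cO-\sum_{i=1}^h\chi_{\cE_{y_i}}. \]
The sequence is \emph{admissible} if $\widehat w(y_i)\leq\frac p4-1$ for every $i=1,\ldots,h$.
\end{definition}

Proposition \ref{prop:excess} bounds the excess of the remainder. It is essential that the bound tends to zero with $m-h$.

\begin{proposition}\label{prop:excess}
Let $\cO$ be an $m$-ovoid of $\cP$ with $m\leq p/54$. Let $w$ be the remainder of an admissible sequence $(y_1,\ldots,y_h)$, and $k=m-h$. Then
\[ \eps(w)\leq10\,hkp. \]
\end{proposition}

\begin{proof}
Write $\eps=\eps(w)$, $u=\chi_\cO$ and $c=\sum_i\chi_{\cE_{y_i}}$, so that $w=u-c$. Since $u(u-1)=0$ and $c$ is integer-valued, we have
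\[ w(w-1)+2cw=(u-c)(u+c-1)=-c(c-1)\leq0. \]
Summing over $\cP$ and using \eqref{eq:values}, we obtain
\begin{equation}\label{eq:boot}
\eps\leq-2\sum_{i=1}^hw(\cE_{y_i})=2\sum_{i=1}^h\big(p\,\widehat w(y_i)-k(p+1)\big).
\end{equation}
Fix $i$ and let $a=\widehat w(y_i)$. We claim that
\begin{equation}\label{eq:a}
a\leq\frac{16}{3}k+\frac{8\eps}{3p^2}.
\end{equation}
This is clear if $a\leq0$. Otherwise, let $D=p\big(\frac34p+4k+1\big)$. Since $a\leq\frac p4-1$, Inequality \eqref{eq:gapplus} gives
\[ aD\leq4k(p^2+1)+2k^2(p+1)+2\eps\leq\frac{16}{3}kD+2\eps, \]
and \eqref{eq:a} follows from $D\geq\frac34p^2$.

By \eqref{eq:boot}, \eqref{eq:a} and $h\leq p/54$,
\[ \eps\leq\frac{26}{3}hkp+\frac{16h}{3p}\,\eps\leq\frac{26}{3}hkp+\frac{\eps}{10}. \]
Therefore $\eps\leq\frac{260}{27}hkp\leq10\,hkp$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{th:main}
Let $p$ be an odd prime. If $Q(4,p)$ has an $m$-ovoid with $m\geq2$, then
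\[ m>\tfrac14\,p^{2/3}. \]
\end{theorem}

\begin{proof}
Suppose that $\cO$ is an $m$-ovoid with $m\geq2$ and $64m^3\leq p^2$. By Theorem \ref{th:sqrt} we have $64m<(m+8)^2$, whence
\[ m\geq47\qquad\text{and}\qquad p\geq8m\sqrt m>54m. \]
The empty sequence is admissible. Choose an admissible sequence $(y_1,\ldots,y_h)$ of maximum length, let $w$ be its remainder, and write $k=m-h$ and $\eps=\eps(w)$. By Proposition \ref{prop:excess}, $\eps\leq10\,hkp$.

Assume first that $k=0$. Then $\eps=0$, so that $w$ takes values in $\{0,1\}$; as $w(\cP)=0$, this means $w=0$. Hence $\chi_\cO$ is the sum of the characteristic functions of $m\geq2$ elliptic sections. This is impossible, because any two elliptic sections have a common point. Thus $k\geq1$.

We show that
\begin{equation}\label{eq:noheavy}
\widehat w(x)>-\tfrac34p\qquad\text{for every }x\in\cQ.
\end{equation}
If $x\in\cP$, then $\widehat w(x)=2w(x)\geq-2h$ and \eqref{eq:noheavy} holds.
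Suppose that $x\notin\cP$ and $\widehat w(x)\leq-\frac34p$. Let $y_{h+1}=x$, and let $w'=w-\chi_{\cE_x}$ be the remainder of $(y_1,\ldots,y_{h+1})$. We use Example \ref{ex:elliptic}. If $\cE_{y_i}\neq\cE_x$, then $i\leq h$ and $\widehat{w'}(y_i)\leq\widehat w(y_i)\leq\frac p4-1$. If $\cE_{y_i}=\cE_x$, then $\widehat{w'}(y_i)=\widehat w(x)+p-1\leq\frac p4-1$. So the longer sequence is admissible, against the choice of $h$. This proves \eqref{eq:noheavy}.

Let $t=k+10h=10m-9k$, so that $t\geq m\geq47$, and let
\[ b_0=\frac{p-5k}{t+1}. \]
By Corollary \ref{cor:negative} and \eqref{eq:noheavy}, the function $\widehat w$ takes a value $-b$ with $b_0\leq b<\frac34p$. Write $\phi(s)=s(p-4k-s)$. By \eqref{eq:gapminus} and $\eps\leq10\,hkp$,
\begin{equation}\label{eq:upper}
\phi(b)\leq\frac{2k^2(p+1)+20\,hkp}{p}\leq2kt\,\frac{p+1}{p}.
\end{equation}
On the other hand, $k<p/54$ and $b_0<p/48$, so that both $p-5k$ and $p-4k-b_0$ are larger than $\frac9{10}p$. Hence
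\[ \phi(b_0)>\frac{4p^2}{5(t+1)},\qquad \phi\big(\tfrac34p\big)=\tfrac34p\big(\tfrac14p-4k\big)>\frac{p^2}{8}>\frac{4p^2}{5(t+1)}. \]
Since $\phi$ is concave, $\phi(b)>\frac{4p^2}{5(t+1)}$. Together with \eqref{eq:upper}, $t\geq47$ and $p>54\cdot47$, this yields
\[ \tfrac45\,p^2<2kt(t+1)\,\frac{p+1}{p}<\tfrac{21}{10}\,kt^2. \]
Finally, $18k+t+t=20m$. By the inequality between the arithmetic and geometric means, $18kt^2\leq(20m/3)^3$, whence $kt^2<17m^3$. Therefore $p^2<45m^3$, a contradiction.
\end{proof}

The complement of an $m$-ovoid is a $(p+1-m)$-ovoid, and $Q(4,p)$ is the dual of the symplectic quadrangle $W(3,p)$. Hence Theorem \ref{th:main} can be restated as follows.

\begin{corollary}\label{cor:dual}
Let $p$ be an odd prime and $2\leq m\leq p-1$. Suppose that $Q(4,p)$ has an $m$-ovoid or, equivalently, that some set of totally isotropic lines of $W(3,p)$ covers every point of $\PG(3,p)$ exactly $m$ times. Then
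\[ \tfrac14\,p^{2/3}<m<p+1-\tfrac14\,p^{2/3}. \]
\end{corollary}

\begin{remark}\label{rk:q}
The primality of $p$ is used only in Lemma \ref{lemma:modp}. Therefore Theorems \ref{th:two}, \ref{th:sqrt} and \ref{th:main} hold with any odd prime power $q$ in place of $p$, for those $m$-ovoids of $Q(4,q)$ which meet every elliptic section in $m$ points modulo $q$. This assumption is a real restriction: by Remark \ref{rk:BGS}, it fails for every ovoid which is not an elliptic quadric.
\end{remark}

\section{Conclusions and open questions}\label{sec:open}

We have shown that over prime fields the parameters of the $m$-ovoids of $Q(4,p)$ have a gap: after the elliptic quadrics there are no examples until $m$ exceeds $\frac14p^{2/3}$. In particular, a fixed $m\geq2$ occurs for only finitely many primes, and a $2$-ovoid can exist only for $p\leq7$. Our results do not determine the whole set of possible parameters, and the following questions remain.

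\begin{itemize}
\item Is there a constant $c>0$ such that $m\geq cp$ whenever $m\geq2$? More precisely, do $m$-ovoids with $2\leq m<\frac{p-1}{2}$ exist for large $p$? Proposition \ref{prop:excess} holds in a linear range. The exponent $2/3$ comes only from the comparison between Corollaries \ref{cor:gap} and \ref{cor:negative}, which is used to find the next elliptic section.
\item The inequalities of Section \ref{sec:first} do not exclude a $2$-ovoid of $Q(4,7)$. Can this case be decided by a geometric argument?
\item For which odd prime powers $q$ does $Q(4,q)$ have a $2$-ovoid? When $q$ is not a prime, the extension \eqref{eq:hat} need not be integer-valued; see Remark \ref{rk:q}.
\end{itemize}

\end{document}
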